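\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tM}{\widetilde M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dev}{dev}
\newcommand{\step}[2]{\par\medskip\textit{\textbf{Step #1.} #2}\par\smallskip}

\title{Coarse rigidity of unstable leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a transitive Anosov flow on a closed $3$-manifold is determined by the large-scale position of a single strong unstable half-leaf. Consider two Anosov flows on the same manifold, one of them transitive. Either they are conjugate after a constant rescaling of time (on a double cover, in one non-orientable case), or, in the universal cover, every unstable arc of large length $R$ of one flow must be moved a distance comparable to $\log R$ to fit into an unstable leaf of the other.
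\end{abstract}

\section{Introduction}

How much of a hyperbolic flow can be recovered from its unstable manifolds? The first answers concern horocycles. Ratner showed that measurable isomorphisms between horocycle flows of finite-area hyperbolic surfaces are algebraic \cite{Ratner82}. For closed negatively curved surfaces, Marcus and Abe showed that a homeomorphism matching the horocycles forces the geodesic flows to be conjugate after rescaling \cite{Marcus83,Abe95}. Burniol Clotet extended this to transitive Anosov flows in dimension three:

\begin{theorem}\cite{Burniol}\label{thmBC}
If a homeomorphism of a closed $3$-manifold carries the strong unstable foliation of a transitive Anosov flow $f_t$ to that of a transitive Anosov flow $g_t$, then $f_t$ is topologically conjugate to $g_{\lambda t}$ for some $\lambda>0$.
\end{theorem}

Gogolev obtained the same conclusion in higher dimensions, when the stable bundles are one-dimensional or one flow satisfies a local non-integrability condition \cite{Gogolev}. All these topological results assume an exact correspondence between all the leaves.

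We prove that in dimension three an approximate correspondence along one half-leaf is enough, and we determine how large the error may be. Let $f_t,g_t$ be Anosov flows on a closed connected Riemannian $3$-manifold $M$, lifted to the universal cover $\tM$. An \emph{arc} of a flow is a compact connected subset of one of its strong unstable leaves in $\tM$. The \emph{deviation} of an arc $I$ of $f_t$ is
\[
\dev_g(I)=\inf_u\,\max_{x\in I}\, d(x,u(x)),
\]
where $u$ ranges over all continuous maps from $I$ into some strong unstable leaf of $g_t$. We call $g_t$ \emph{exceptional} if it is skew (see Theorem \ref{structure}) and its unstable bundle is not orientable. In that case $M_g$ denotes the double cover of $M$ that orients this bundle. In all other cases $M_g=M$.

\begin{theorem}\label{main}
Let $f_t,g_t$ be $C^1$ Anosov flows on a closed connected $3$-manifold $M$, at least one of them transitive. Then exactly one of the following holds.
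\begin{enumerate}
\item For some $\lambda>0$, the flows $f_t$ and $g_{\lambda t}$ are conjugate on $M_g$ by a homeomorphism homotopic to the identity. In this case $\dev_g$ is bounded.
\item There is $C>1$ such that every arc $I$ of $f_t$ of length $R\ge C$ satisfies
\[
C^{-1}\log R\le \dev_g(I)\le C\log R .
\]
\end{enumerate}
\end{theorem}

An arc of length $R$ has diameter $O(\log R)$. So in the second case the leaves of $g_t$ approximate a long arc of $f_t$ no better, up to a constant factor, than a single point does. In particular, the error term in the following immediate consequence cannot be relaxed to $O(\log r)$.

\begin{corollary}\label{halfleaf}
In the setting of Theorem \ref{main}, let $\alpha:[0,\infty)\to\tM$ be a strong unstable half-leaf of $f_t$ parametrized by length. If some path $\beta$ in a strong unstable leaf of $g_t$ satisfies $d(\alpha(r),\beta(r))=o(\log r)$, then the first alternative holds.
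\end{corollary}

When the correspondence comes from a map of the manifold, no double cover is needed. The next statement contains Theorem \ref{thmBC}.

\begin{corollary}\label{homotopy}
Let $f_t,g_t$ be $C^1$ Anosov flows on closed connected $3$-manifolds $M,M'$, at least one of them transitive. Suppose that a homotopy equivalence $\phi:M\to M'$ maps one strong unstable half-leaf of $f_t$ into a strong unstable leaf of $g_t$. Then $\phi$ is homotopic to a topological conjugacy between $f_t$ and $g_{\lambda t}$, for some $\lambda>0$.
\end{corollary}

Theorem \ref{main} becomes false if neither flow is transitive, or if $M_g$ is replaced by $M$. Examples are given in Section \ref{secend}. Our method relies on the topology of leaf spaces in dimension three, and we make no claim in higher dimensions.

The proofs in \cite{Burniol,Gogolev} compare nearby leaves at small scales, where our hypothesis gives no information. We use a large-scale estimate instead (Proposition \ref{key}): two arcs of one flow that stay $D$-close along a length $e^{\kappa D}$ cross a common center stable leaf, up to the natural translation of the leaf space when the flow is skew. Arcs of sublogarithmic deviation are much longer than this threshold. This lets us match the center stable leaves of the two flows by a nested interval construction. We then compare lengths of arcs to show that the periods are proportional, and build the conjugacy from the matching.

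\section{Background}

Recall that a flow $f_t$ on $M$ is Anosov if $TM$ is the invariant sum of the flow direction and two line bundles $E^s,E^u$, which are exponentially contracted in forward and backward time respectively. See \cite{FH} for the local product structure and the closing and shadowing lemmas.

We work in $\tM$, with deck group $\Gamma$, and we fix orientations of $E^s$ and $E^u$ there. Let $\Gamma_0$ be the finite-index subgroup preserving these orientations, for both flows when there are two. We write $W^s(x),W^u(x)$ for the strong stable and unstable leaves, and $S(x),U(x)$ for the center stable and center unstable leaves. We also regard $S$ as the projection onto the space $\cL$ of center stable leaves, a possibly non-Hausdorff $1$-manifold. Subscripts indicate the flow when needed.

The following facts are due mainly to Barbot and Fenley. See also the exposition \cite{BM}.

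\begin{theorem}\cite{Barbot95,Fenley94,Fenley95,Fenley98}\label{structure}
Let $f_t$ be an Anosov flow on $M$. Then $\tM\cong\R^3$. Each center stable leaf is a properly embedded plane, separates $\tM$ into two sides, and meets each strong unstable leaf at most once. If it is preserved by $a\in\Gamma\setminus\{1\}$, it contains a point $p$ with $ap=f_\ell p$ for some $\ell\neq0$. The same holds with stable and unstable exchanged. Moreover, exactly one of the following cases occurs.
\begin{enumerate}
\item \emph{Suspension case.} The flow is orbit equivalent to the suspension of a hyperbolic toral automorphism.
\item \emph{Skew case.} Both leaf spaces can be identified with $\R$ so that $S(W^u(x))=(U(x),U(x)+1)$ for all $x$.
\item \emph{Branching case.} Neither leaf space is Hausdorff. There are two center unstable leaves that are non-separated from the positive side, and two that are non-separated from the negative side.
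\end{enumerate}
\end{theorem}

In the suspension case $H^1(M;\Z)$ is generated by one homomorphism $z:\Gamma\to\Z$. Both leaf spaces are lines on which $\Gamma$ acts affinely. The linear part of $\gamma$ is $\pm\mu^{-z(\gamma)}$ on $\cL$ and $\pm\mu^{z(\gamma)}$ on the other leaf space, for some $\mu>1$. Since $\Gamma$ acts cocompactly, for a fixed base point $y_0$ we get
\begin{equation}\label{affine}
|S(y)|+|U(y)|\le e^{O(1+d(y,y_0))}.
\end{equation}

In the skew case we orient $E^u$ so that $S$ increases along it. Each $\gamma\in\Gamma$ acts on $\cL=\R$ with $\gamma(s+1)=\gamma(s)\pm1$, according to whether it preserves this orientation.

If $f_t$ is transitive, so are its lifts to finite connected covers, and every finite-index subgroup of $\Gamma$ acts minimally on $\cL$. We always rescale time so that transitive flows have topological entropy $1$, which does not change the strong leaves. We parametrize these leaves by their Margulis measures, as Marcus did.

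\begin{theorem}\cite{Margulis70,Marcus75,BowenMarcus}\label{param}
If $f_t$ is transitive, there are continuous flows $h_r$ and $k_s$ on $\tM$ whose orbits are the oriented strong unstable and strong stable leaves, and such that
\[
f_th_r=h_{e^tr}f_t,\qquad f_tk_s=k_{e^{-t}s}f_t,\qquad \gamma h_r=h_{\pm r}\gamma,\qquad \gamma k_s=k_{\pm s}\gamma\qquad(\gamma\in\Gamma).
\]
A holonomy $x\mapsto f_{t(x)}k_{s(x)}x$ between two arcs is $e^{\max|t|}$-bi-Lipschitz for the parameter $r$.
\end{theorem}

We write $|I|$ for the length of an arc in this parameter. For $|I|\ge1$ it is comparable to the Riemannian length. If $S(y)=S(x)$, then $y=f_tk_sx$ for a unique pair $(t,s)$. This pair depends continuously on $(x,y)$, because a center stable leaf meets a small product box in at most one plaque.

We say that $a\in\Gamma_0$ is \emph{periodic at $p$ with period $\ell$} if $ap=f_\ell p$ and $\ell>0$. Then
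\begin{equation}\label{periodic}
aS(h_rp)=S(h_{e^{-\ell}r}p),\qquad aU(k_sp)=U(k_{e^{\ell}s}p).
\end{equation}
We need two more facts on periodic orbits. The first is a form of a theorem of Adachi \cite{Adachi}.

\begin{lemma}\label{generate}
If $f_t$ is transitive, then $\Gamma$ has a generating set $P$ such that every nonempty product $\gamma$ of elements of $P$ satisfies $\gamma p=f_\ell p$ for some $p$ and some $\ell>0$. In particular, applying this on $\tM/\Gamma_0$, the periodic elements generate $\Gamma_0$.
\end{lemma}

\begin{proof}
Fix a small ball $B\subset\tM$, and let $P$ consist of all $\gamma\ne1$ such that some forward orbit goes from $B$ to $\gamma B$. The assertion on products follows from the shadowing lemma. Let $X\subset\tM$ be the dense set of points whose forward and backward orbits are both dense in $M$. For $x\in X$, the elements $\gamma$ such that the orbit of $x$ meets $\gamma B$ lie in a single coset $c(x)\in\Gamma/\langle P\rangle$. If $x,y\in X$ are within the scale of the local product structure, some orbit in $X$ is forward asymptotic to that of $x$ and backward asymptotic to that of $y$, so $c(x)=c(y)$. Thus $c$ is constant. It is also equivariant, so $\langle P\rangle=\Gamma$.
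\end{proof}

\begin{theorem}\cite{BF}\label{BFthm}
If $f_t$ is skew and each periodic orbit is freely homotopic to only finitely many others, then up to finite covers $f_t$ is orbit equivalent to the geodesic flow of a negatively curved surface.
\end{theorem}

In the skew case, if $a$ is periodic at $p$, the leaves fixed by a nontrivial power of $a$ are the points of $S(p)+\Z$, which attract under $a$, and those of $U(p)+\Z$, which repel. If two of the leaves $S(p)+j$ are in one $\Gamma_0$-orbit, these fixed leaves form finitely many $\Gamma_0$-orbits, so the free homotopy class of the orbit is finite in $\tM/\Gamma_0$. For a geodesic flow, the class of the circle fiber acts on $\cL$ as a unit translation. So Theorem \ref{BFthm} gives the following alternative for skew flows:
\begin{itemize}
\item[(A)] either some element of $\Gamma$ acts on $\cL$ as a nonzero integer translation, or there is a periodic point $p$ such that the leaves $S(p)+j$, $j\in\Z$, lie in distinct $\Gamma_0$-orbits.
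\end{itemize}

\section{Proof of the rigidity}

All flows are transitive until Section \ref{secend}. Implied constants depend only on the flows and on the periodic points fixed in the argument.

\subsection{Arcs that stay close}

\begin{lemma}\label{basic}
There is $C>1$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every arc $I$ has diameter at most $C\log(2+|I|)$.
\item If an arc $I$ lies in the $D$-neighborhood of an arc $J$, with $D\ge1$, then $|I|\le e^{CD}(1+|J|)$. The two arcs may belong to different flows.
\item For all $x,y\in\tM$ and $R\ge1$, there are $\gamma\in\Gamma$ and an embedding of $h_{[-R,R]}x$ into $\gamma h_{[-CR,CR]}y$ that preserves each center stable leaf and moves points by at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), flow backwards for time $\log(2+|I|)$. For (b), the growth of $\Gamma$ is at most exponential, so the $D$-neighborhood of $J$ is covered by $e^{O(D)}(1+|J|)$ translates of finitely many small product boxes. The arc $I$ meets each box in at most one plaque, by Theorem \ref{structure}.

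For (c), minimality gives $\gamma$ such that $S(x)$ meets $\gamma h_{(-1,1)}y$. By compactness of $M\times M$, there are constants $\varepsilon\in(0,1)$ and $C_1$ such that, for all $x,y$ and a suitable $\gamma$, a holonomy $x'\mapsto f_tk_sx'$ with $|t|,|s|\le C_1$ takes $h_{[-\varepsilon,\varepsilon]}x$ into $\gamma h_{[-1,1]}y$. Apply this to $f_{-T}x$ and $f_{-T}y$, where $e^T=R/\varepsilon$, and conjugate by $f_T$. This keeps $t$ and decreases $|s|$.
\end{proof}

Let $\cQ$ be the circle $\cL/\Z$ in the skew case, and let $\cQ=\cL$ otherwise. The projection $q:\tM\to\cQ$ is $\Gamma$-equivariant and injective on each strong unstable leaf. Our main estimate concerns a single flow.

\begin{proposition}\label{key}
There is $\kappa>0$ such that, for all $D\ge1$, if an arc $J_1$ with $|J_1|\ge e^{\kappa D}$ lies in the $D$-neighborhood of an arc $J_2$, then $q(J_1)\cap q(J_2)\neq\emptyset$.
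\end{proposition}

By Lemma \ref{basic}(c), a long arc follows a long piece of the unstable leaf of any given periodic point. It will therefore be enough to study one periodic point, which we do in the next two lemmas.

\begin{lemma}\label{nonskew}
Suppose that $f_t$ is not skew. There is an element $b$, periodic at a point $p$, such that:
\begin{enumerate}[label=(\alph*)]
\item for some $C$, we have $d(p,S(h_rp))>D$ whenever $D\ge1$ and $|r|\ge e^{CD}$;
\item $S(p)$ is the only center stable leaf preserved by $b$;
\item in the branching case, there is $C_0$ such that $U(k_sp)\cap S(h_rp)=\emptyset$ whenever $|rs|\ge C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the suspension case take any periodic element $b$, and normalize $S(p)=0$. Then $b$ is a linear contraction of $\cL$, which gives (b). By \eqref{periodic}, $|S(h_rp)|$ is comparable to a positive power of $|r|$, so (a) follows from \eqref{affine}. We turn to the branching case.

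\step{1}{Choice of $p$ and proof of (c).}

This is a version of the non-corner criterion of \cite{BFM}. For each of the four pairs of signs, consider the set of points $x$ such that $U(k_sx)\cap S(h_rx)=\emptyset$ for some $r,s$ with those signs. We claim that these four sets have nonempty interior.

Let $U(x_1)\ne U(x_2)$ be non-separated from the positive side. No center stable leaf meets both. If $x$ is close to $x_1$ and on the positive side of $U(x_1)$, then $U(x)$ also passes close to $x_2$. Hence $S(x_2)=S(h_rx)$ for some $r\neq0$, while $U(x_1)=U(k_sx)$ with $s<0$, and these two leaves are disjoint. Exchanging $x_1$ and $x_2$ reverses the sign of $r$. A pair non-separated from the negative side gives the two cases with $s>0$.

The four interiors are invariant under the flow and under $\Gamma_0$, hence dense. So their intersection contains a periodic point $p$. Let $b$ be periodic at $p$, with period $\ell$. Since leaves separate, $U(k_sp)$ and $S(h_rp)$ remain disjoint when $|r|$ or $|s|$ increases. Together with \eqref{periodic}, this proves (c).

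\medskip
For $r>0$, let $A_r$ be the set of points lying on the same side as $p$ of both $S(h_rp)$ and $S(h_{-r}p)$. These open sets are unions of center stable leaves, they increase with $r$, and $bA_r=A_{e^{-\ell}r}$.

\step{2}{There is $\Lambda$ such that $h_{[-1,1]}y\subset A_r$ implies $h_{[-2,2]}y\subset A_{\Lambda r}$.}

Using powers of $b$, it suffices to find $\delta>0$ such that $h_{[-1,1]}y\subset A_\delta$ implies $h_{[-2,2]}y\subset A_1$. Choose $r_0\in(0,1)$ and $L$ such that the holonomies $H_s:h_{[-r_0,r_0]}p\to W^u(k_sp)$ are defined and $L$-bi-Lipschitz for all $|s|\le C_0$.

Suppose that $h_{[-1,1]}y\subset A_\delta$ with $\delta<r_0/2$, and that $h_{[-2,2]}y$ leaves $A_1$, say through $S(h_1p)$. By (c), $S(h_1p)$ lies between the two leaves $U(k_{\pm C_0}p)$, and hence so does $U(y)$. These three center unstable leaves all cross $S(h_{r_0}p)$, so $U(y)=U(k_sp)$ for some $|s|<C_0$. Write $W^u(y)=f_tW^u(k_sp)$. Then
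\[
h_{[-1,1]}y\subset f_tH_s(h_{[-\delta,\delta]}p),\qquad f_tH_s(h_{[\delta,r_0]}p)\subset h_{[-2,2]}y .
\]
Comparing lengths gives $1\le\delta Le^t$ and $e^tr_0\le8L$. This is impossible if $\delta<r_0/(8L^2)$.

\step{3}{Proof of (a) and (b).}

There is $\varepsilon>0$ such that $d(y,y')\le\varepsilon$ implies $S(h_{[-1,1]}y')\subset S(h_{[-2,2]}y)$. Applying Step 2 along a geodesic, we find for all $y,y'$ that
\begin{equation}\label{propagate}
h_{[-1,1]}y\subset A_r\quad\Longrightarrow\quad y'\in A_{\Lambda^mr},\qquad m=\lceil d(y,y')/\varepsilon\rceil .
\end{equation}
Taking $y=p$ and $r=2$ proves (a), and shows that the sets $A_r$ cover $\tM$.

Suppose that $b$ preserves a leaf $S'\neq S(p)$. Then $S'$ misses $W^u(p)$ by \eqref{periodic}. It lies in one $A_r$, hence in all of them. So does the side of $S'$ that does not contain $W^u(p)$. This side is open and flow-invariant, so it contains an arc $h_{[-1,1]}y$. Letting $r\to0$ in \eqref{propagate} gives $h_1p\in A_1$, which is false.
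\end{proof}

For skew flows we use the description of $\tM$ as a space of triples, which goes back to Thurston \cite{Thurston}. The map
\[
\Theta(y)=\big(U(y),S(y),S(h_1y)\big)
\]
is a $\Gamma_0$-equivariant homeomorphism from $\tM$ onto $\{s_1<s_2<s_3<s_1+1\}\subset\cL^3$. Indeed, the first two entries determine the orbit of $y$, and the third runs monotonically through $(s_2,s_1+1)$ along this orbit.

Let $\nu_y$ be the image of the probability measure $dr/(\pi(1+r^2))$ under $r\mapsto q(h_ry)$. These measures on the circle $\cQ$ have no atoms and full support, and they depend continuously and equivariantly on $y$. Compactness of $\tM/\Gamma_0$ gives the following, where $A\subset\cQ$ is any interval.
\begin{enumerate}[label=(S\arabic*)]
\item There is $\varepsilon_0>0$ such that $d(y,y')\le\varepsilon_0$ implies $|S(y)-S(y')|<1$ and $|\nu_y(A)-\nu_{y'}(A)|\le1/16$.
\item If $\nu_y(A)\ge\varepsilon$ and $d(y,y')\le L$, then $\nu_{y'}(A)$ is bounded below by a positive constant depending only on $\varepsilon$ and $L$.
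\item If the entries of $\Theta(y')$ are within $2$ of $S(y)$ and cut $\cQ$ into three intervals of $\nu_y$-measure at least $\varepsilon$, then $d(y,y')$ is bounded in terms of $\varepsilon$.
\end{enumerate}

\begin{lemma}\label{skew}
Suppose that $f_t$ is skew, and let $p$ be a periodic point. There is $C$ such that $\nu_y\big(q(h_{[-R,R]}p)\big)\ge1/4$ whenever $D\ge1$, $d(p,y)\le D$ and $R\ge e^{CD}$.
\end{lemma}

\begin{proof}
Let $b$ be periodic at $p$ with period $\ell$, and normalize $S(p)=0$. Identify $\cQ$ with $\R\cup\{\infty\}$ through $r\mapsto q(h_rp)$, so that $b$ acts by $r\mapsto e^{-\ell}r$. We will show that the logarithm of the scale at which $\nu_y$ is concentrated is a coarsely Lipschitz function of $y$. This function plays the role of Mitra's retraction onto a ladder \cite{Mitra}. Put $j(y)=\lfloor S(y)\rfloor$.

\step{1}{If $0<r<r'$, $\nu_y(0,r)\ge\varepsilon$ and $\nu_y(r',+\infty)\ge\varepsilon$, then $r'/r$ is bounded in terms of $\varepsilon$. The same holds on the negative half-line.}

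Let $\zeta$ and $\zeta'$ bisect the measures of $(0,r)$ and $(r',+\infty)$. For each integer $i$ with $0\le i\ell\le\log(r'/r)$, the element $b^i$ sends the triple $(\zeta,r',e^{i\ell}\zeta')$ to $(e^{-i\ell}\zeta,e^{-i\ell}r',\zeta')$. The three intervals cut out by the first triple contain $(\zeta,r)$, $(r',\zeta')$ and $(0,\zeta)$. Those cut out by the second contain $(\zeta,r)$, $(r',\zeta')$ and $(\zeta',+\infty)$. So all six have measure at least $\varepsilon/2$.

Lift both triples to the $b$-invariant interval $S(W^u(p))+j(y)$ of $\cL$. They become $\Theta(y')$ and $\Theta(b^iy')$ for some $y'$. By (S3), $d(y,b^iy)$ is bounded in terms of $\varepsilon$. This bounds the number of possible values of $i$.

\step{2}{There are numbers $c_j$, with $c_0=0$ and $c_{j+1}-c_j=O(1)$, with the following property. If $|S(y)-j|\le1$, $r^\pm>0$, and the points $-r^-,0,r^+,\infty$ cut $\cQ$ into four intervals of $\nu_y$-measure at least $1/8$, then $\log r^--\log r^+=c_j+O(1)$.}

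For $r>0$ set $P_j(r)=\Theta^{-1}\big(U(p)+j,\,j,\,S(h_rp)+j\big)$, and let $-\lambda_j(r)$ be the coordinate of $q(h_{-1}P_j(r))$. The points $-\lambda_j(r),0,r,\infty$ cut $\cQ$ into four intervals of $\nu_{P_j(r)}$-measure $1/4$. As $r$ increases, $P_j(r)$ moves backwards along an orbit, so $\lambda_j$ is increasing. By equivariance under $b$, it commutes with multiplication by $e^\ell$. Setting $c_j=\log\lambda_j(1)$, we obtain $c_0=0$ and
\[
|\log\lambda_j(r)-\log r-c_j|\le\ell .
\]

Now take $y,r^\pm$ as in the statement. By (S3), $P_j(r^+)$ is at bounded distance from $y$. By (S2), $-\lambda_j(r^+)$ splits the negative half-line into two parts whose $\nu_y$-measures are bounded below. Step 1 gives $\log r^-=\log\lambda_j(r^+)+O(1)$, as required. The choice $y=P_{j+1}(1)$ shows that $c_{j+1}=c_j+O(1)$.

\step{3}{Conclusion.}

Let $r^+(y)$ and $-r^-(y)$ bisect the $\nu_y$-measures of the two half-lines. Define
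\[
m(y)=\begin{cases}\log r^+(y)&\text{if }\nu_y(0,+\infty)\ge1/2,\\ \log r^-(y)-c_{j(y)}&\text{otherwise.}\end{cases}
\]
We claim that $m(y)-m(y')=O(1)$ when $d(y,y')\le\varepsilon_0$. By (S1), the point used to define $m(y)$ splits its half-line into two parts of $\nu_{y'}$-measure at least $3/16$. By Step 1 it is comparable to the corresponding point for $y'$. Since $|j(y)-j(y')|\le1$, this proves the claim when the same formula applies to $y$ and $y'$. If different formulas apply, both half-lines have $\nu_{y'}$-measure at least $7/16$, and by Step 2 the two formulas agree at $y'$ up to $O(1)$. The claim follows.

Hence $d(p,y)\le D$ implies that $m(y)$, $j(y)$ and $c_{j(y)}$ are all $O(D)$. So a half-line of measure at least $1/2$ is bisected by a point of modulus at most $e^{O(D)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose first that the flow is not skew. If $\kappa$ is large, Lemmas \ref{basic}(c) and \ref{nonskew}(a) give two disjoint subarcs of $J_1$, containing points $y_1$ and $y_2$, such that $y_i$ is at distance greater than $D$ from the center stable leaves through the ends of its subarc. A center stable leaf through a point of $J_1$ between the two subarcs separates the closed $D$-balls about $y_1$ and $y_2$. The arc $J_2$ meets both balls, so it meets this leaf.

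Suppose now that the flow is skew, and take $\kappa$ large. By Lemma \ref{basic}(b), $|J_2|\ge6$. By Lemma \ref{basic}(c), after a deck transformation, $J_1$ passes at bounded distance from $p$ and $q(J_1)\supset q(h_{[-R,R]}p)$, with $R$ comparable to $|J_1|$. There is a point $y$ with $d(p,y)\le D+O(1)$ and $h_{[-3,3]}y\subset J_2$. Then $\nu_y(q(J_2))\ge\frac2\pi\arctan3>3/4$, while $\nu_y(q(J_1))\ge1/4$ by Lemma \ref{skew}. So the two sets intersect.
\end{proof}

\subsection{Shadows}

We now consider two flows. We keep $h_r,k_s$ for $f_t$ and write $h'_r,k'_s$ for the parametrizations associated with $g_t$. Unless indicated otherwise, $\cQ,q,\Theta,\nu$ refer to $g_t$. Put $\Gamma_g=\pi_1(M_g)\subset\Gamma$.

A \emph{$D$-shadow} of an arc of one flow is an embedding of it into a strong unstable leaf of the other flow that moves points by at most $D$. The inverse of a $D$-shadow is again a $D$-shadow.

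\begin{lemma}\label{straight}
Let $u$ be a continuous map from an arc $I$ of $f_t$ into a strong unstable leaf of $g_t$, moving points by at most $D\ge1$. Then $I$ has an $O(D)$-shadow in the same leaf.
\end{lemma}

\begin{proof}
Use the parametrizations to regard $u$ as a real function. Suppose that $u(r_1)=u(r_2)$ with $r_1<r_2$, and let $J=u([r_1,r_2])$. There are disjoint subarcs $I_1,I_2$ of $[r_1,r_2]$ with the same image, of length at least $|J|/4$. The arc $I_1$ lies in the $2D$-neighborhood of $I_2$, and $q_f(I_1)\cap q_f(I_2)=\emptyset$. Proposition \ref{key} gives $|I_1|<e^{2\kappa D}$. By Lemma \ref{basic}(b), first $|J|$ and then $r_2-r_1$ are bounded by some $w=e^{O(D)}$.

Hence $u(r')-u(r)$ has constant sign for $r'-r>w$. If $|I|\ge2w$, cut $I$ into pieces of length between $2w$ and $4w$, and interpolate $u$ linearly on each piece. The result is an embedding. The image of each piece has length at most $e^{O(D)}$, hence diameter $O(D)$, so this embedding is an $O(D)$-shadow. If $|I|<2w$, any embedding onto a unit arc meeting $u(I)$ will do.
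\end{proof}

The upper bound in the second alternative of Theorem \ref{main} always holds, by Lemma \ref{basic}(a). \emph{Until Section \ref{secend} we assume that the lower bound fails.} Then there are arcs of $f_t$ of lengths $L_n\to\infty$ that have $o(\log L_n)$-shadows, by Lemma \ref{straight}. Their images have lengths $L_n^{1+o(1)}$, by Lemma \ref{basic}(b). Put $R_n=L_n^{1/2}$. Applying Lemma \ref{basic}(c) to both flows, we find $D_n\to\infty$ such that:
\begin{itemize}
\item[(H)] $D_n=o(\log R_n)$, and every arc of either flow of length at most $R_n$ has a $D_n$-shadow.
\end{itemize}
This condition is symmetric in the two flows.

\subsection{Matching the center stable leaves}

\begin{proposition}\label{leafmap}
Either both flows are skew or neither is. There is a $\Gamma_g$-equivariant homeomorphism $\sigma:\cL_f\to\cL_g$ such that the induced map $\bar\sigma:\tM\to\cL_f\to\cL_g\to\cQ$ is $\Gamma$-equivariant and injective on each strong unstable leaf of $f_t$. Moreover, there are numbers $w_n=e^{O(D_n)}$ such that, for large $n$, every $D_n$-shadow $u$ of an arc $h_{[-100w_n,100w_n]}x$ satisfies
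\begin{equation}\label{locate}
\bar\sigma(x)\in qu(h_{[-2w_n,2w_n]}x).
\end{equation}
\end{proposition}

\begin{proof}
We fix a large $n$ and omit it from the notation until Step 4. Let $D'=D+C_1$, where $C_1\ge1$ bounds the displacement of $f_t$ for $|t|\le1$. By Lemma \ref{basic}(b) and Proposition \ref{key}, there is $w=e^{O(D)}$ such that the images in $\cQ$ of any two $D'$-shadows of an arc of length $w$ intersect. We choose $w$ so that this also holds with the flows exchanged. Note that $w=R^{o(1)}$.

Any two $D'$-shadows $u_1,u_2$ of $h_{[-4w,4w]}x$ satisfy
\begin{equation}\label{compare}
qu_1(x)\in qu_2(h_{[-2w,2w]}x).
\end{equation}
Indeed, choose points $\xi_1,\xi_2,\xi_3$ common to the two images of the subarcs with parameters in $[-2w,-w]$, $[w,2w]$ and $[3w,4w]$ respectively. There is only one embedded interval in $\cQ$ that joins $\xi_1$ to $\xi_2$ and avoids $\xi_3$. This is clear for a circle, and in $\cL_g$ the interior of such an interval consists of the leaves separating $\xi_1$ from $\xi_2$. This interval contains $qu_1(x)$ and is contained in $qu_2(h_{[-2w,2w]}x)$.

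\step{1}{We assign a compact interval of $\cQ$ to each center stable leaf of $f_t$.}

Write $I_x=h_{[-100w,100w]}x$. If $u$ is a $D$-shadow of $I_x$ and $\xi=qu(h_rx)$, we call $r$ a \emph{position} of $\xi$ at $x$. Suppose that $|r|\le50w$ and $0\le t\le1$, and let $u'$ be any $D$-shadow of $I_{f_{-t}x}$. Apply \eqref{compare} at $h_rx$ to $u$ and $u'\circ f_{-t}$. It shows that $u'$ gives $\xi$ a position $r'$ at $f_{-t}x$ with
\begin{equation}\label{contract}
|r'|\le e^{-t}(|r|+2w).
\end{equation}

Let $K(x)$ be the set of $\xi\in\cQ$ that have a position in $[-20w,20w]$ at $f_Tx$ for arbitrarily large $T$. It is $\Gamma$-equivariant and constant along orbits. Since $2/(e-1)<2$, iterating \eqref{contract} gives
\begin{equation}\label{Kloc}
K(x)\subset qu(h_{[-2w,2w]}x)\quad\text{for every $D$-shadow $u$ of $I_x$.}
\end{equation}
We record three consequences.

First, $K(x)$ depends only on $S_f(x)$. If $y\in W^s_f(x)$ and $T$ is large, the map $h_rf_Tx\mapsto h_rf_Ty$ moves the points of $I_{f_Tx}$ by at most $1$. By \eqref{Kloc} and \eqref{compare}, each $\xi\in K(x)$ has a position in $[-4w,4w]$ at $f_Ty$. We may therefore write $K(S)$ for $S\in\cL_f$.

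Second, $K(x)$ and $K(h_rx)$ are disjoint for $r\neq0$. For $|r|=5w$ this follows from \eqref{Kloc}, using one shadow of an arc containing both $I_x$ and $I_{h_rx}$. The flow reduces the general case to this one.

Third, choose $D$-shadows $u_i$ of $h_{[-200w,200w]}f_ix$ for $i=0,1,\dots$. The intervals $K_i=qu_i(h_{[-3w,3w]}f_ix)$ are nested by \eqref{contract}, and their intersection is $K(x)$. So $K(x)$ is a nonempty compact interval, possibly a point. By \eqref{Kloc}, $K(h_rx)\subset K_i$ for $|r|\le e^{-i}w$. So $K$ is upper semicontinuous.

An upper semicontinuous family of compact intervals has connected union over any connected set of parameters. Since the intervals $K(h_rx)$, $|r|<w$, are disjoint, it follows that they are ordered monotonically and fill an open interval of $\cQ$.

\step{2}{If neither flow is skew, $K$ is a homeomorphism.}

Let $K'$ be the correspondence obtained by exchanging the flows. Fix $\xi\in K(x)$ and $T>0$, and take a $D$-shadow $u$ of $h_{[-R/2,R/2]}f_Tx$. By \eqref{Kloc}, $\xi=S_g(y)$ for some $y\in u(h_{[-2w,2w]}f_Tx)$. By Lemma \ref{basic}(b), the image of $u$ contains $h'_{[-100w,100w]}y$. Applying \eqref{Kloc} to $K'$ and $u^{-1}$ gives
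\[
K'(\xi)\subset S_f(h_{[-R/2,R/2]}f_Tx)=S_f(h_{[-e^{-T}R/2,\,e^{-T}R/2]}x).
\]
Letting $T\to\infty$, we get $K'(\xi)=\{S_f(x)\}$. Distinct leaves meeting one arc have disjoint images under $K'$, so $K(x)$ is a point. By symmetry, $K$ and $K'$ are mutually inverse continuous maps. We set $\sigma=K$.

\step{3}{If one flow is skew, so is the other, and $K$ lifts to a $\Gamma_g$-equivariant homeomorphism.}

By symmetry we may suppose that $f_t$ is skew. Then $\cL_f$ is a line. By Step 1, $G=\{(S,\xi):\xi\in K(S)\}$ is a line and its projection to $\cQ$ is a local homeomorphism. Lift this projection to $\cL_g$. The lift is injective because leaves separate. We obtain disjoint compact intervals $\widetilde K(S)$, ordered monotonically and filling an open interval of $\cL_g$.

Suppose that $g_t$ is not skew. This open interval is then $\Gamma$-invariant, hence equal to $\cL_g$, and $g_t$ is in the suspension case. A periodic element of $f_t$ fixes infinitely many points of $\cL_f$, so it preserves infinitely many disjoint compact intervals in $\cL_g$. This is impossible, since it acts there as a nontrivial affine map. Thus $g_t$ is skew.

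By uniqueness of lifts, there is a homomorphism $\omega:\Gamma_g\to\Z$ with
\[
\widetilde K(\gamma S)=\gamma\widetilde K(S)+\omega(\gamma).
\]
We show that $\omega=0$. Put $t_m=\frac12\log R_m$. For all $x,y\in\tM$,
\[
S_g(f_{t_m}x)-S_g(f_{t_m}y)=o(t_m)\qquad(m\to\infty).
\]
If $x,y$ lie on one center stable leaf of $f_t$, this follows from (S1). If they lie on one arc of $f_t$, it follows from (H) and (S1), since $S_g$ varies by less than $1$ along an arc of $g_t$. Any two points are joined by a finite chain of such pairs.

Let $a$ be periodic for $f_t$ at $p$, with period $\ell$. The homeomorphism $a+\omega(a)$ of $\cL_g$ commutes with the unit translation and preserves $\widetilde K(S_f(p))$. Hence $S_g(f_tp)=-\omega(a)t/\ell+O(1)$. It follows that $\omega(a)/\ell$ is the same for all periodic elements. But $a$ also has a repelling fixed point in $\cL_f$, so $a^{-1}$ is periodic too. The common value is therefore $0$. By Lemma \ref{generate}, $\omega$ vanishes on $\Gamma_0$, and so $\omega=0$.

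The union of the intervals $\widetilde K(S)$ and the union of their interiors are now open and $\Gamma_g$-invariant. The first is nonempty and the second is not all of $\cL_g$. By minimality, the first is $\cL_g$ and the second is empty. So $\sigma=\widetilde K$ is a homeomorphism.

\step{4}{The map $\bar\sigma$ does not depend on $n$.}

Two choices of $\sigma$ differ by a homeomorphism $\tau$ of $\cL_g$ that commutes with $\Gamma_0$. In the skew case, $\tau$ permutes the attracting fixed points $S_g(p)+\Z$ of a periodic element. So it agrees with an integer translation on the dense orbit $\Gamma_0S_g(p)$, and hence everywhere.

Otherwise $\tau$ fixes the leaf given by Lemma \ref{nonskew}(b), and so it is the identity on a dense set. If $\tau(S)\neq S$, approach $S$ by fixed leaves on the side of $S$ that does not contain $\tau(S)$. These leaves cannot converge to $\tau(S)$, which contradicts continuity. So $\tau$ is the identity.

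Finally, \eqref{locate} is \eqref{Kloc}, and the injectivity of $\bar\sigma$ on leaves was proved in Step 1.
\end{proof}

\subsection{Comparison of the periods}

Let $a$ be periodic for $f_t$ at $p$, with period $\ell$. Then $\sigma(S_f(p))$ is an attracting fixed point of $a$. So $a$ is periodic for $g_t$ at a point $p'$ of this leaf, with some period $\ell'$. Define $\varsigma$ near $0$ by $\sigma(S_f(h_rp))=S_g(h'_{\varsigma(r)}p')$. By \eqref{periodic}, this relation extends to all $r$, and $\varsigma$ is a homeomorphism of $\R$ with $\varsigma(e^{-\ell}r)=e^{-\ell'}\varsigma(r)$. Therefore
\begin{equation}\label{exponent}
|\varsigma(r)|\asymp|r|^{\ell'/\ell}.
\end{equation}

\begin{proposition}\label{periods}
After adding an integer to $\sigma$ in the skew case, there is $\lambda>0$ such that $\ell'=\lambda\ell$ for all $a$ and $p$ as above.
\end{proposition}

\begin{proof}
Fix $a$, $p$ and $\theta\in(0,1/4]$, to be chosen in each case below. Set
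\[
T_n=\theta\log R_n,\qquad x_n=f_{T_n}p,\qquad I_n=h_{[-R_n/4,R_n/4]}x_n .
\]
Take a $D_n$-shadow of $h_{[-R_n/2,R_n/2]}x_n$. For $x\in I_n$, let $v_n(x)$ be the point of its image that projects to $\bar\sigma(x)$. By \eqref{locate} and Lemma \ref{basic}(a), $v_n$ is an $O(D_n)$-shadow of $I_n$. By continuity and Lemma \ref{basic}(b),
\begin{equation}\label{vn}
S_g(v_n(x))=\sigma(S_f(x))+j_n,\qquad 1+|v_n(I)|=R_n^{o(1)}(1+|I|),
\end{equation}
uniformly over all subarcs $I\subset I_n$. Here $j_n$ is an integer in the skew case, and the term is absent (we write $j_n=0$) otherwise. The center unstable leaf of $g_t$ containing $v_n(I_n)$ is denoted by $U_n$.

\step{1}{Suppose that, along a subsequence, embeddings $v_n$ satisfy \eqref{vn} with $j_n=0$, and that $U_n=U_g(k'_{s_n}p')$ with $s_n\to0$. Then the conclusion holds with $\lambda=1$.}

Let $I_*=h_{[-1,1]}p$ and define $v(h_rp)=h'_{\varsigma(r)}p'$. For large $n$, the holonomy $H_n$ from $v(I_*)$ into $W^u_g(k'_{s_n}p')$ is defined and $2$-bi-Lipschitz. On $I_*$ we have $v_n\circ f_{T_n}=g_{t_n}\circ H_n\circ v$ for some $t_n$. So \eqref{vn} gives
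\[
e^{t_n}|v(I)|=e^{T_n+o(T_n)}|I|\qquad\text{for all }I\subset I_*\text{ with }|I|\ge e^{-T_n/2}.
\]
The choice $I=I_*$ shows that $t_n=T_n+o(T_n)$. Hence $|v(I)|=|I|^{1+o(1)}$ for all subarcs of length $e^{-T_n/2}$.

Consider any other periodic element, at a point $p_1$, with periods $\ell_1$ and $\ell_1'$. After conjugating in $\Gamma_0$, the leaf $S_f(p_1)$ crosses the interior of $I_*$ at a point $x$. Holonomies are bi-Lipschitz, so \eqref{exponent} gives $|v(h_{[0,r]}x)|\asymp r^{\ell_1'/\ell_1}$ for small $r>0$. Thus $\ell_1'=\ell_1$.

\step{2}{The branching case.}

Choose $a$ and $p$ so that $p'$ is the point given by Lemma \ref{nonskew} for $g_t$. The leaf $U_n$ meets $S_g(p')$, so it has the form $U_g(k'_{s_n}p')$. It also meets $S_g(h'_{\varsigma(r_n)}p')$, where $r_n=e^{-T_n}R_n/4\to\infty$. Lemma \ref{nonskew}(c) forces $s_n\to0$, and Step 1 applies.

\step{3}{The suspension case.}

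If $g_t$ is in this case then so is $f_t$, by Proposition \ref{leafmap}. The two flows have the same homomorphism $z$, which is positive on periodic elements. If both ratios $z(a)/\ell$ and $z(a)/\ell'$ are independent of $a$, we are done. Exchanging the flows replaces $\sigma$ by its inverse, so we may otherwise assume that the first ratio is not constant.

Choose $a$, and an element $a_1$ periodic for $f_t$ at $p_1$ with period $\ell_1$, such that $\alpha=z(a)/\ell$ exceeds $\alpha_1=z(a_1)/\ell_1$. We may assume that $S_f(p_1)$ meets $I_*$ at a point $x$. Choose $\theta$ with $\alpha_1\theta<(\alpha-\alpha_1)/2$, and put
\[
i_n=\Big\lfloor\frac{\log R_n}{2\ell}\Big\rfloor,\qquad m_n=\Big\lfloor\frac{i_n\ell+T_n}{\ell_1}\Big\rfloor,\qquad y_n=a^{-i_n}f_{i_n\ell+T_n}x\in I_n .
\]
The point $y_n$ is at bounded distance from $a^{-i_n}a_1^{m_n}p_1$. So $v_n(y_n)=a^{-i_n}a_1^{m_n}y_n'$ with $d(y_n',p_1)=O(D_n)$. Take the affine coordinate on the center unstable leaf space of $g_t$ with $U_g(p')=0$. By \eqref{affine},
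\[
|U_n|=|U_g(v_n(y_n))|\le\mu^{-\alpha i_n\ell+\alpha_1(i_n\ell+T_n)}\,e^{O(D_n)}\longrightarrow0 .
\]
Again Step 1 applies.

\step{4}{The skew case.}

Suppose that $j_n$ is constant along a subsequence. Add this constant to $\sigma$, and change $p'$ accordingly. The intervals $S_g(v_n(I_n))$ exhaust $(U_g(p'),U_g(p')+1)$, and the $n$-th one lies in $(U_n,U_n+1)$. So $U_n\to U_g(p')$, and Step 1 applies. It remains to arrange that $j_n$ is bounded, and for this we use alternative (A) for $g_t$.

If an element of $\Gamma$ acts on $\cL_g$ as a nonzero integer translation, compose each $v_n$ with a suitable power of it. This makes $j_n$ bounded and preserves \eqref{vn}, which is all that the argument above uses.

Otherwise, choose $a$ and $p$ so that the leaves $S_g(p')+j$ lie in distinct $\Gamma_0$-orbits. Let $\ell'_j$ be the period of $a$ in the leaf $S_g(p')+j$. There are finitely many closed orbits of bounded period in $\tM/\Gamma_0$, so $\ell'_j\to\infty$ as $|j|\to\infty$. It is therefore enough to prove that $\ell'_{j_n}\to\ell$.

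We may assume that $\varsigma$ is increasing, by reversing the parameter $r$ of $h_r$ if necessary. Write $R=R_n$ and $j=j_n$. For $R^{1/4}\le r\le R^{3/4}$, define
\[
t(r)=\log|v_n(h_{[0,r]}x_n)|,\qquad y_r=g_{-t(r)}v_n(x_n),\qquad \xi_r=S_g(v_n(h_rx_n)).
\]
Then $S_g(h'_1y_r)=\xi_r$, and $t(r)=\log r+o(\log R)$ by \eqref{vn}. Both halves of $v_n(I_n)$ have length $R^{1+o(1)}$, so for large $n$
\[
S_g(h'_{[-2,2]}y_r)\subset S_g(v_n(I_n))\subset\big(U_g(p')+j,\;U_g(p')+j+1\big).
\]
Set $y_r'=\Theta^{-1}\big(U_g(p')+j,\,S_g(p')+j,\,\xi_r\big)$. The three intervals cut out by this triple contain the projections of $h'_{[-2,0]}y_r$, $h'_{[0,1]}y_r$ and $h'_{[1,2]}y_r$. By (S3), $d(y_r,y_r')$ is bounded. The two points lie on one center stable leaf. Since $\cL_g$ is Hausdorff, pairs of points at bounded distance on a common center stable leaf form a compact set modulo $\Gamma$. Hence $y_r'=g_tk'_sy_r$ with $t$ bounded independently of $n$ and $r$.

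The point $y'_r$ lies on the $a$-invariant orbit in $S_g(p')+j$, and $y'_{e^{-\ell}r}=ay'_r=g_{\ell'_j}y'_r$. Take $r=R^{3/4}$ and $i=\lfloor\log R/(2\ell)\rfloor$, and compare the flow times from $y_r$ to $y_{e^{-i\ell}r}$ and from $y'_r$ to $y'_{e^{-i\ell}r}$. We get
\[
i\ell'_j=t(r)-t(e^{-i\ell}r)+O(1)=i\ell+o(\log R).
\]
Thus $\ell'_{j_n}\to\ell$.
\end{proof}

\subsection{Construction of the conjugacy}

We now pass from the leaf spaces to the flows, as Ghys and Barbot do for orbit equivalence \cite{Ghys84,Barbot95}. The limit in Step 2 below is of the kind used in \cite{Abe95,Burniol}, and Step 3 is Liv\v sic's argument \cite{Livsic}.

\begin{lemma}\label{conj}
Let $\Gamma_0\subset\Gamma'\subset\Gamma$, and let $\sigma:\cL_f\to\cL_g$ be a $\Gamma'$-equivariant homeomorphism that multiplies all periods by $\lambda$. Then $f_t$ and $g_{\lambda t}$ are conjugate on $\tM/\Gamma'$ by a homeomorphism homotopic to the identity.
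\end{lemma}

\begin{proof}
All maps below are continuous and commute with $\Gamma'$.

\step{1}{There is a map $\psi_0:\tM\to\tM$ with $\psi_0(x)\in\sigma(S_f(x))$.}

Locally, such a map is obtained by intersecting $\sigma(S_f(x))$ with a fixed arc of $g_t$. The charts $(t,s)\mapsto g_tk'_sy$ make each center stable leaf an affine plane, because
\[
g_tk'_s\,g_{t_0}k'_{s_0}=g_{t+t_0}k'_{e^{t_0}s+s_0}.
\]
Deck transformations are affine in these charts. So we can average the local maps with an equivariant partition of unity.

\step{2}{We correct $\psi_0$ so that it maps orbits to orbits.}

Define a continuous cocycle $\tau$ over $f_t$ on $\tM/\Gamma'$ by $\psi_0(f_tx)\in W^s_g(g_{\tau(x,t)}\psi_0(x))$. By hypothesis, $\tau(p,\ell)=\lambda\ell$ on every closed orbit of period $\ell$. Periodic measures are dense among invariant measures \cite{Sigmund}, so $\tau(\cdot,1)$ has mean $\lambda$ for all of them. Hence $\tau(x,t)/t\to\lambda$ uniformly. Set
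\[
\psi_T(x)=g_{\tau(f_{-T}x,T)}\,\psi_0(f_{-T}x)\in W^s_g(\psi_0(x)).
\]
We have $\psi_{T+t}(x)=g_{\tau(f_{-T}x,T)}\psi_t(f_{-T}x)$. So for $0\le t\le1$, the stable distance from $\psi_T(x)$ to $\psi_{T+t}(x)$ is $O(e^{-\lambda T/2})$. Thus $\psi_T$ converges uniformly to a map $\psi_\infty$. The identity $\psi_{T+t}(f_tx)=g_{\tau(x,t)}\psi_T(x)$ gives in the limit
\[
\psi_\infty(f_tx)=g_{\tau(x,t)}\psi_\infty(x).
\]

\step{3}{We correct the time.}

Suppose that $y$ is close to $x$ and $f_Ty$ is close to $f_Tx$ in $\tM$. By the local product structure,
\[
\psi_\infty(y)=g_{c}k'_sh'_r\psi_\infty(x),\qquad \psi_\infty(f_Ty)=g_{\bar c}k'_{\bar s}h'_{\bar r}\psi_\infty(f_Tx),
\]
with $c$ and $\bar c$ small. Such expressions are unique in $\tM$, by Theorem \ref{structure}. The commutation relations then give $\tau(y,T)-\tau(x,T)=\bar c-c$, which is small uniformly in $T$.

By the closing lemma, $\tau(x,T)-\lambda T$ is therefore uniformly small when $f_Tx$ is close to $x$ in $\tM/\Gamma'$. So along a dense orbit the function $f_tx_0\mapsto\tau(x_0,t)-\lambda t$ is uniformly continuous. It extends to a continuous function $\beta$ with $\tau(x,t)=\lambda t+\beta(f_tx)-\beta(x)$. The map $\psi(x)=g_{-\beta(x)}\psi_\infty(x)$ satisfies $\psi\circ f_t=g_{\lambda t}\circ\psi$.

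\step{4}{The map $\psi$ is a homeomorphism.}

Let $\psi'$ be obtained in the same way from $\sigma^{-1}$. Then $\psi'\psi$ preserves each center stable leaf of $f_t$, so $\psi'\psi(x)=f_{t(x)}k_{s(x)}x$ with $t$ and $s$ continuous and bounded. Since $\psi'\psi$ commutes with the flow, $s(f_Tx)=e^{-T}s(x)$ and $t(f_Tx)=t(x)$. Hence $s=0$, and $t$ is constant by transitivity. So $\psi'\psi$ is a homeomorphism, and likewise $\psi\psi'$. Finally, $\psi$ descends to a map homotopic to the identity, because it commutes with $\Gamma'$ and $\tM$ is contractible.
\end{proof}

\subsection{End of the proofs and examples}\label{secend}

It remains to treat the case where only one flow is transitive. Parts (a) and (b) of Lemma \ref{basic} hold for every Anosov flow, with the same proofs, if Riemannian lengths are used.

\begin{lemma}\label{mixed}
If exactly one of the two flows is transitive, the second alternative of Theorem \ref{main} holds.
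\end{lemma}

\begin{proof}
Suppose not. Then there are arcs of the transitive flow, of lengths $L_n\to\infty$, each within $o(\log L_n)$ of a strong unstable leaf of the other flow. (If the transitive flow is $g_t$, take the images of the maps $u$, which are long enough by Lemma \ref{basic}(b).) Rename the flows so that $f_t$ is the transitive one. Passing to a double cover, assume that $M$ is orientable.

By \cite{Brunella}, there is a compact region of $M$ whose boundary is a nonempty union of incompressible tori, across which $g_t$ enters transversely. Let $Y$ be the tree dual to the lifts of these tori. The natural map $\pi:\tM\to Y$ is equivariant and coarsely Lipschitz. An orbit of $g_t$ crosses the tori at most once, and backward asymptotic orbits start in the same complementary piece. So the $\pi$-image of a strong unstable leaf of $g_t$ has diameter at most $2$.

By Lemma \ref{basic}(c), every arc of $f_t$ of length at most $L_n^{1/2}$ has $\pi$-image of diameter $o(\log L_n)$. Put $t_n=\frac14\log L_n$. Joining points by chains of arcs and center stable leaves of $f_t$, we get
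\[
d_Y\big(\pi(f_{t_n}x),\pi(f_{t_n}y)\big)=o(t_n)\qquad\text{for all }x,y\in\tM.
\]
Suppose that some $a$ with $ap=f_\ell p$, $\ell>0$, has no fixed vertex in $Y$. Taking $x=p$ and $y=\gamma p$ shows that every $\gamma\in\Gamma$ fixes the attracting end of the axis of $a$. If there is no such $a$, Lemma \ref{generate} gives finitely many generators of $\Gamma$ that have fixed vertices, as do their pairwise products. Then $\Gamma$ fixes a vertex \cite[I.6.5]{Serre}.

Thus $\Gamma$ fixes an end or a vertex of $Y$. The stabilizer of any vertex, other than the fixed one if there is one, fixes the adjacent edge pointing to this end or vertex. The corresponding piece of $M$ has the fundamental group of one of its boundary tori, so it is $T^2\times[0,1]$ \cite[Theorem 10.2]{Hempel}, and the vertex has valence two.

If $\Gamma$ fixes a vertex, then $Y$ is bounded, and a vertex farthest from the fixed one has valence one. This is a contradiction. If $\Gamma$ fixes an end, then $M$ is a torus bundle, so $\Gamma$ is solvable. By \cite{Plante81}, $g_t$ is then orbit equivalent to a suspension, hence transitive. This is again a contradiction.
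\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the second alternative fails, both flows are transitive by Lemma \ref{mixed}. Propositions \ref{leafmap} and \ref{periods} and Lemma \ref{conj} then give the conjugacy on $M_g$. Conversely, such a conjugacy has a lift at bounded distance from the identity, and this lift maps strong unstable leaves to strong unstable leaves. So $\dev_g$ is bounded, and the two alternatives exclude each other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{homotopy}]
A homotopy equivalence between closed aspherical $3$-manifolds is homotopic to a diffeomorphism (see \cite{AFW}, and \cite{Heil} in the non-orientable case). So we may assume that $M=M'$ and that $\phi$ is homotopic to the identity. It then has a lift $\tilde\phi$ that commutes with $\Gamma$ and moves points a bounded distance. Corollary \ref{halfleaf} gives the result unless $g_t$ is exceptional.

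In the exceptional case (H) holds and both flows are skew. The strong unstable foliation of $f_t$ is then minimal \cite{Plante72}, so the given half-leaf is dense. By continuity, $\tilde\phi$ maps every strong unstable leaf of $f_t$ into one of $g_t$. By Lemma \ref{straight}, for large $n$ every arc of $f_t$ through $x$ has a $D_n$-shadow in $W^u_g(\tilde\phi(x))$. By \eqref{locate}, there is a unique integer $j(x)$ such that
\[
\sigma(S_f(x))+j(x)\in S_g\big(W^u_g(\tilde\phi(x))\big).
\]
It is locally constant in $x$, so we may normalize $\sigma$ to make it zero. Then $\sigma$ is determined by $\bar\sigma$ and $\tilde\phi$, and hence commutes with all of $\Gamma$. Using these shadows in the proof of Proposition \ref{periods} gives $j_n=0$, so this $\sigma$ preserves the periods. Now apply Lemma \ref{conj} with $\Gamma'=\Gamma$.
\end{proof}

We close with the two examples announced in the introduction.

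\medskip
\emph{Transitivity cannot be dropped.} Let $g_t$ be a non-transitive Anosov flow \cite{FranksWilliams}. Let $f_t$ be a time change of $g_t$ supported away from an attractor, which changes the period of some closed orbit. The two flows have the same strong unstable leaves in the attractor, so the second alternative fails. We can choose the ratio of the modified period to a period in the attractor so that it is not a rational multiple of any ratio of periods of $g_t$. Then the first alternative fails too.

\medskip
\emph{The cover $M_g$ cannot be replaced by $M$.} Let $g_t$ be the geodesic flow of a closed non-orientable hyperbolic surface, and let $f_t=g_{-t}$. Let $\rho:\tM\to\tM$ turn each unit vector of the hyperbolic plane by the angle $+\pi$. It conjugates the lifted flows and has bounded displacement, so $\dev_g$ is bounded. Suppose that $f_t$ and $g_{\lambda t}$ are conjugate on $M$ by a map homotopic to the identity. Its equivariant lift sends each orbit $O$ of $f_t$ to an orbit of $g_t$ over the same oriented geodesic. This orbit is $\rho^m(O)$ for an odd integer $m$, which is independent of $O$ by continuity. A deck transformation that reverses the orientation of the hyperbolic plane conjugates $\rho$ to $\rho^{-1}$. Hence $m=-m$, a contradiction.

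\end{document}
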